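\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\e}{\varepsilon}
\newcommand{\F}{\mathcal F}
\newcommand{\W}{\mathcal W}
\newcommand{\Lb}{\mathcal L}
\newcommand{\Lip}{{\rm Lip}}
\newcommand{\hm}{{\rm hom}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}

\begin{document}

\title{\bf Nonconvex reiterated homogenization by averaging\\ and application to thin films}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent A short direct proof is given of the theorem of Babadjian and Ba\'{\i}a on the $\Gamma$-limit of nonconvex integral functionals with two periodic scales, under its original hypotheses. The energy is averaged over cubes of two sizes, chosen so that the definition of the homogenized density can be applied once at each size. No earlier homogenization, $\Gamma$-compactness or integral representation theorem is used. The same argument proves their theorem on thin films.

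\medskip
\noindent{\bf MSC 2020:} 35B27, 49J45, 74K35, 74Q05.
\end{abstract}

\section{Introduction}

Consider an elastic body that occupies a bounded open set $\Omega\subset\R^N$ and is made of a composite whose constituents are themselves finer composites. If the two periods are $\e$ and $\e^2$, a deformation $u\in W^{1,p}(\Omega;\R^d)$, $1<p<\infty$, has energy
\[
\F_\e(u):=\int_\Omega f\Big(x,\frac x\e,\frac x{\e^2};\nabla u(x)\Big)\,dx .
\]
We set $\F_\e:=+\infty$ on the rest of $L^p(\Omega;\R^d)$. The effective behavior of the body is described by the $\Gamma$-limit of $\F_\e$ as $\e\to0$, and our purpose is to compute this limit by elementary means.

With a single fast scale and no convexity, the limit is given by the asymptotic cell formula of Braides \cite{Br} and M\"uller \cite{Mu}. With two scales the formula has to be applied twice, as in the linear theory of Bensoussan, Lions and Papanicolaou \cite{BLP}. For convex integrands this was shown by Braides and Lukkassen \cite{BL}, Fonseca and Zappale \cite{FZ} and Barchiesi \cite{Bar}. Braides and Defranceschi (Chapter 22 in \cite{BD}) treated nonconvex integrands under a continuity condition in the slow variables that is uniform in the gradient. Babadjian and Ba\'{\i}a \cite{BB} removed that condition. With $Q:=(0,1)^N$, their hypotheses on $f:\Omega\times\R^N\times\R^N\times\R^{d\times N}\to\R$ are the following.
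\begin{itemize}
\item[$(H_1)$] For a.e.\ $x$, the map $(y,z,\xi)\mapsto f(x,y,z;\xi)$ is continuous.
\item[$(H_2)$] For every $(y,z,\xi)$, the map $x\mapsto f(x,y,z;\xi)$ is measurable.
\item[$(H_3)$] For a.e.\ $x$, $f$ is $Q$-periodic in $y$ and $Q$-periodic in $z$.
\item[$(H_4)$] For some $\beta>0$, a.e.\ $x$ and every $(y,z,\xi)$,
$\ \frac1\beta|\xi|^p-\beta\le f(x,y,z;\xi)\le\beta(1+|\xi|^p)$.
\end{itemize}
Section \ref{s2} contains a new proof of their main result.

\begin{thm}[Theorem 1.1 in \cite{BB}]\label{main}
Assume $(H_1)$--$(H_4)$. For a.e.\ $x$ and all $(y,\xi)$ the limits
\begin{align}
f_\hm(x,y;\xi)&:=\lim_{T\to\infty}\ \inf_{\phi\in W^{1,p}_0(TQ;\R^d)}\frac1{T^N}\int_{TQ}f(x,y,z;\xi+\nabla\phi(z))\,dz,\label{fh}\\
\overline f_\hm(x;\xi)&:=\lim_{T\to\infty}\ \inf_{\phi\in W^{1,p}_0(TQ;\R^d)}\frac1{T^N}\int_{TQ}f_\hm(x,y;\xi+\nabla\phi(y))\,dy\label{fhh}
\end{align}
exist, and $\F_\e$ $\Gamma$-converges in $L^p(\Omega;\R^d)$, as $\e\to0$, to
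\[
\F_\hm(u):=\begin{cases}\displaystyle\int_\Omega\overline f_\hm(x;\nabla u)\,dx&\text{if }u\in W^{1,p}(\Omega;\R^d),\\ +\infty&\text{otherwise.}\end{cases}
\]
\end{thm}

The proof in \cite{BB}, the only one we know in this generality, extracts an abstract $\Gamma$-limit, represents it as an integral, and identifies the density, first without and then with the variable $x$. It rests on the one-scale theorem of Ba\'{\i}a and Fonseca \cite{BF} and on a uniform version of it obtained by contradiction. Direct proofs exist for one scale, by unfolding \cite{CDD} and by blow-up \cite{BMS}. With two scales, the obstacle to a direct lower bound is that formula \eqref{fh} gives information only on cubes where the deformation is nearly affine. The relevant cubes are smaller than $\e$, and at such sizes the differentiability of the limit says nothing about the approximating sequence.

We get around this by letting the sequence choose the size. After a truncation it is uniformly Lipschitz, and by Plancherel's identity a Lipschitz map is nearly affine, in the mean, at all but a bounded number of dyadic scales. There are about $|\log\e|$ dyadic scales between $\e^2$ and $\e$, so we can find
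\[
\e^2\ll r\ll\e\ll R\ll1
\]
such that the deformation is nearly affine on most cubes of side $r$, while its moving average over these cubes is nearly affine on most cubes of side $R$. Averaging the energy over both families of cubes, we apply \eqref{fh} on the former and \eqref{fhh} on the latter. Nothing has to be glued, and the continuity of $f_\hm$ is never needed. The upper bound comes from an explicit expansion.

The ingredients are known, and only their combination is claimed as new. The estimate behind the choice of $r$ is a form of the $L^2$ case of Dorronsoro's theorem \cite{Do}, with its usual Fourier proof; see Hyt\"onen and Naor \cite{HN} for affine approximations taken from a mollification. Averaging an energy over translated windows is a device of Alberti and M\"uller \cite{AM}, used in homogenization by Berlyand, Sandier and Serfaty \cite{BSS}. Our step at scale $R$ is an integrated form of the blow-up argument of \cite{BMS}. The Lipschitz truncation is that of Acerbi and Fusco \cite{AF}. The recovery sequence has the form customary in convex problems (see \cite{AB}, \cite{FZ} and Section 2.4 in \cite{BB}), with correctors of large period.

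\medskip
In Section \ref{s3} the body is a film $\omega\times(-\e,\e)$, with $\omega\subset\R^2$ bounded and open, and $N=d=3$. Put $I:=(-1,1)$, $\Omega:=\omega\times I$ and $Q':=(0,1)^2$. A point $x=(x_\alpha,x_3)\in\Omega$ corresponds to the point $x^\e:=(x_\alpha,\e x_3)$ of the film, and the gradient becomes $\nabla_\e u:=(\nabla_\alpha u|\frac1\e\nabla_3u)$. The rescaled energy is
\[
\W_\e(u):=\int_\Omega W\Big(x,\frac{x_\alpha}\e,\frac{x^\e}{\e^2};\nabla_\e u(x)\Big)\,dx
\]
on $W^{1,p}(\Omega;\R^3)$, and $+\infty$ on the rest of $L^p(\Omega;\R^3)$. Since $x^\e/\e^2=(x_\alpha/\e^2,x_3/\e)$, this is the functional of \cite{BB}, where our $W(x,y_\alpha,z;\xi)$ is written $W(x,y_\alpha,z_3,z_\alpha;\xi)$.

\begin{thm}[Theorem 1.2 in \cite{BB}]\label{film}
Let $W:\Omega\times\R^2\times\R^3\times\R^{3\times3}\to\R$ satisfy $(H_1)$--$(H_4)$, with $Q'$-periodicity in the second variable. Define $W_\hm(x,y_\alpha;\xi)$ from $W$ as in \eqref{fh}. For a.e.\ $x_\alpha\in\omega$ and all $\overline\xi\in\R^{3\times2}$ the limit
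\begin{equation}\label{Whh}
\overline W_\hm(x_\alpha;\overline\xi):=\lim_{T\to\infty}\inf_\phi\frac1{2T^2}\int_{TQ'\times I}W_\hm\big(x_\alpha,y_3,y_\alpha;(\overline\xi|0)+\nabla\phi(y)\big)\,dy
\end{equation}
exists, where $\phi\in W^{1,p}(TQ'\times I;\R^3)$ vanishes on $\partial(TQ')\times I$. Moreover, $\W_\e$ $\Gamma$-converges in $L^p(\Omega;\R^3)$ to
\[
\W_\hm(u):=\begin{cases}\displaystyle2\int_\omega\overline W_\hm(x_\alpha;\nabla_\alpha u)\,dx_\alpha&\text{if }u=u(x_\alpha)\in W^{1,p}(\omega;\R^3),\\ +\infty&\text{otherwise.}\end{cases}
\]
\end{thm}

We write $\Lip_\lambda$ for the set of Lipschitz maps $u:\R^N\to\R^d$ with $|\nabla u|\le\lambda$ a.e., $\Lb^N$ for Lebesgue measure, and $\langle\,\cdot\,\rangle$ for the mean value of a periodic function. Constants $C$ never depend on $\e$ or on the index $n$ of a sequence, and $C_\lambda$ depends only on $N,d,p,\beta,\lambda$. Apart from textbook analysis we use two standard facts.
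\begin{itemize}
\item[$(F_1)$] If $u\in W^{1,p}(\R^N;\R^d)$, the Hardy--Littlewood maximal function $G=M|\nabla u|$ satisfies $\|G\|_{L^p}\le C\|\nabla u\|_{L^p}$, and $|u(x)-u(x')|\le C|x-x'|(G(x)+G(x'))$ for $x,x'$ outside a null set, with $C=C(N,d,p)$ (see \cite{AF,Ha}).
\item[$(F_2)$] Let $K$ be a compact metric space and let $F(x,\kappa)$ be measurable in $x\in\R^N$ and continuous in $\kappa\in K$. If the norm $\int\max_K|F(x,\cdot)|\,dx$ is finite, then $F$ is a limit in this norm of finite sums of products $a(x)b(\kappa)$, with $a\in L^1(\R^N)$ and $b\in C(K)$. This is the density of simple functions in $L^1(\R^N;C(K))$.
\end{itemize}

\section{Reiterated homogenization}\label{s2}

Subsection \ref{s21} deals with the cell formula. Subsection \ref{s22} proves the lower bound along uniformly Lipschitz sequences, which is the main step. Subsection \ref{s23} removes this restriction and constructs recovery sequences.

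\begin{rmk}\label{norm}
Adding a constant to $f$ and enlarging $\beta$, we may suppose $f\ge0$. Since $f$ is a Carath\'eodory function, after changing it for $x$ in a null set we may also suppose that it is Borel and that $(H_1)$, $(H_3)$, $(H_4)$ hold for every $x$.
\end{rmk}

\subsection{Properties of $f_\hm$ and $\overline f_\hm$}\label{s21}

Call a Borel function $g:\R^N\times\R^{d\times N}\to\R$ \emph{admissible} if $g(z;\xi)$ is $Q$-periodic in $z$, upper semicontinuous in $\xi$, and $0\le g(z;\xi)\le\beta(1+|\xi|^p)$. For such $g$ put
\[
m_T(\xi):=\inf_{\phi\in W^{1,p}_0(TQ;\R^d)}\frac1{T^N}\int_{TQ}g(z;\xi+\nabla\phi)\,dz,\qquad g_\hm(\xi):=\inf_{T\in\N}m_T(\xi).
\]
For each $T\in\N$ choose a countable subset of $C_c^\infty(TQ;\R^d)$ that is dense in $W_0^{1,p}(TQ;\R^d)$, and extend its elements $TQ$-periodically. Let $\{\phi_j\}_{j\ge1}$ list all these functions.

\begin{lemma}\label{cell}
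Let $g$ be admissible. For every cube $D=c+TQ$, with $c\in\R^N$ and $T>0$, and every $\phi\in W_0^{1,p}(D;\R^d)$,
\begin{equation}\label{anycube}
g_\hm(\xi)\le\frac1{T^N}\int_Dg(z;\xi+\nabla\phi)\,dz+\frac{2N\beta(1+|\xi|^p)}T .
\end{equation}
Moreover,
\begin{equation}\label{count}
g_\hm(\xi)=\lim_{T\to\infty}m_T(\xi)=\inf_j\big\langle g(\cdot\,;\xi+\nabla\phi_j)\big\rangle .
\end{equation}
\end{lemma}

\begin{proof}
The cube $D$ lies in a cube with integer vertices and side $S\le T+2$. Extend $\phi$ by zero to it. Since $1-(T/S)^N\le 2N/T$, periodicity gives \eqref{anycube}, and hence $\liminf_T m_T\ge g_\hm$. Given $S\in\N$, place $\lfloor T/S\rfloor^N$ adjacent copies of a test function for $m_S$ in $TQ$ and extend by zero. This shows $\limsup_Tm_T\le m_S$, which proves the first equality in \eqref{count}. By Fatou's lemma applied to $\beta(1+|\xi+\nabla\phi|^p)-g(z;\xi+\nabla\phi)$, the integral defining $m_T$ is upper semicontinuous in $\phi\in W_0^{1,p}$. Its infimum can therefore be computed on a dense set, which proves the second equality.
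\end{proof}

By \eqref{count} and Fatou's lemma, $g_\hm$ is a countable infimum of upper semicontinuous functions. So it is upper semicontinuous, and it is jointly Borel when $g$ is jointly Borel in additional parameters. Also $0\le g_\hm\le\beta(1+|\xi|^p)$. Taking $g=f(x,y,\cdot\,;\cdot)$, we see that the limit \eqref{fh} exists, that $f_\hm$ is Borel, and that $f_\hm(x,\cdot\,;\cdot)$ is again admissible. Thus the limit \eqref{fhh} exists too, and $\overline f_\hm$ is Borel with $0\le\overline f_\hm\le\beta(1+|\xi|^p)$.

\subsection{The case of Lipschitz sequences}\label{s22}

We measure how far $u$ is from being affine with gradient $\xi$ on the cube $x+rQ$ by
\[
E(u,\xi;x,r):=\bigg(\int_Q\Big|\frac{u(x+rh)-u(x)}r-\xi h\Big|\,dh\bigg)^{1/2}.
\]

\begin{lemma}\label{flat}
Let $g$ be admissible, $u\in\Lip_\lambda$, $|\xi|\le\lambda$, $x\in\R^N$ and $\delta,r>0$. Then
\[
\int_Qg\Big(\frac{x+rh}\delta;\nabla u(x+rh)\Big)\,dh\ \ge\ g_\hm(\xi)-C_\lambda\Big(\frac\delta r+E(u,\xi;x,r)\Big).
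\]
\end{lemma}

\begin{proof}
Write $E=E(u,\xi;x,r)$. For $h\in Q$ let
\[
w(h):=\frac{u(x+rh)-u(x)}r-\xi h,\qquad\rho(h):={\rm dist}(h,\partial Q),\qquad\psi_i:=\max\{-\rho,\min\{w_i,\rho\}\}.
\]
The map $\psi=(\psi_1,\dots,\psi_d)$ is Lipschitz, vanishes on $\partial Q$, and satisfies $|\nabla\psi|\le2\lambda+\sqrt d$. Outside $Z:=\{|w|>\rho\}$ it equals $w$, so $\xi+\nabla\psi(h)=\nabla u(x+rh)$ a.e.\ there. For every $t>0$ we have $Z\subset\{\rho<t\}\cup\{|w|>t\}$, hence $\Lb^N(Z)\le2Nt+E^2/t$. Therefore $\Lb^N(Z)\le(2N+1)E$. Now \eqref{anycube}, with $c=x/\delta$, $T=r/\delta$ and $\phi(c+Th)=T\psi(h)$, gives
\[
g_\hm(\xi)\le\int_{Q\setminus Z}g\Big(\frac{x+rh}\delta;\nabla u(x+rh)\Big)\,dh+C_\lambda\Lb^N(Z)+C_\lambda\frac\delta r ,
\]
and the claim follows because $g\ge0$.
\end{proof}

The next lemma selects the intermediate scale. We write $u^r(x):=\int_Qu(x+rk)\,dk$. If $u\in\Lip_\lambda$, then $u^r\in\Lip_\lambda\cap C^1$ and $|u^r-u|\le\sqrt N\lambda r$.

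\begin{lemma}\label{scale}
Let $\e_n\to0^+$, $u_n\in\Lip_\lambda$, and let $B\subset\R^N$ be a bounded Borel set. There exist $r_n>0$ with $r_n/\e_n\to0$ and $\e_n^2/r_n\to0$ such that, setting
\[
v_n:=u_n^{r_n},\qquad e_n(x):=E\big(u_n,\nabla v_n(x);x,r_n\big),
\]
we have $\int_Be_n\,dx\to0$.
\end{lemma}

\begin{proof}
Let first $u$ be Lipschitz with compact support, and let $h\in Q$. The Fourier transform of $x\mapsto u(x+rh)-u(x)-r\nabla u^r(x)h$ is $\mu_h(r\zeta)\hat u(\zeta)$, where
\[
\mu_h(\zeta):=e^{i\zeta\cdot h}-1-i\,\zeta\cdot h\int_Qe^{i\zeta\cdot k}\,dk .
\]
The last integral is $1+O(|\zeta|)$ near the origin and $O(1/|\zeta|)$ at infinity, so $|\mu_h(\zeta)|\le C\min\{|\zeta|^2,1\}$ uniformly in $h$. Since $\int_0^\infty\min\{r^4|\zeta|^4,1\}\,r^{-3}dr=|\zeta|^2$, the Cauchy--Schwarz inequality in $h$ and Plancherel's identity yield
\[
\int_0^\infty\!\!\int_{\R^N}E\big(u,\nabla u^r(x);x,r\big)^4\,dx\,\frac{dr}r\le C\int_{\R^N}|\nabla u|^2\,dx .
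\]
Apply this to $\theta\,(u_n-u_n(0))$, where $\theta\in C_c^\infty(\R^N)$ equals $1$ near $\overline B+\overline Q$. We obtain
\[
\int_0^1\!\!\int_BE\big(u_n,\nabla u_n^r(x);x,r\big)^4\,dx\,\frac{dr}r\le C .
\]
For $\e_n<1$ the interval $(\e_n^{5/3},\e_n^{4/3})$ has measure $\frac13|\log\e_n|$ with respect to $dr/r$. It therefore contains some $r_n$ for which $\int_Be_n^4\,dx\le C/|\log\e_n|$. H\"older's inequality concludes the proof.
\end{proof}

\begin{proposition}\label{lip}
Let $A\subset\Omega$ be open, let $\e_n\to0^+$, and let $u_n\in\Lip_\lambda$ converge locally uniformly to $u$. Then
\begin{equation}\label{liplb}
\liminf_{n\to\infty}\int_Af\Big(x,\frac x{\e_n},\frac x{\e_n^2};\nabla u_n\Big)\,dx\ge\int_A\overline f_\hm(x;\nabla u)\,dx .
\end{equation}
\end{proposition}

\begin{proof}
Take $r_n$, $v_n$, $e_n$ from Lemma \ref{scale} with $B:=\overline A+\overline Q$, and set $R_n:=(\e_n+\sup_B|v_n-u|)^{1/2}$. Then $R_n\to0$ and $\e_n/R_n\to0$. We drop the index $n$ from $\e,r,R$, assume $R\le1$, and consider
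\[
J_n:=\int_A\int_Q\int_Qf\Big(x,\frac{x+Rk}\e,\frac{x+Rk+rh}{\e^2};\nabla u_n(x+Rk+rh)\Big)\,dh\,dk\,dx .
\]

{\it Step 1. $J_n$ differs from the integral on the left of \eqref{liplb} by $o(1)$.} Set $f:=0$ for $x\in\R^N\setminus A$. Then
\begin{equation}\label{transl}
\lim_{s,t\to0}\int_{\R^N}\sup_{y,\,z,\,|\xi|\le\lambda}\big|f(x-s,y-t,z;\xi)-f(x,y,z;\xi)\big|\,dx=0 .
\end{equation}
Indeed, by $(F_2)$, with $K$ the product of two tori and a closed ball, it suffices to check this for $a(x)b(y,z,\xi)$. In that case it follows from the continuity of translations in $L^1$ and the uniform continuity of $b$. For fixed $h$ and $k$, a translation turns the $x$-integral in $J_n$ into
\[
\int_{\R^N}f\Big(x-s,\frac x\e-t,\frac x{\e^2};\nabla u_n(x)\Big)\,dx,\qquad s=Rk+rh,\quad t=\frac r\e\,h .
\]
Since $s,t\to0$ uniformly in $h$ and $k$, the claim follows from \eqref{transl}.

{\it Step 2. Lower bound for $J_n$.} Apply Lemma \ref{flat} to the $h$-integral, on the cube $x+Rk+rQ$, with $g=f(x,\frac{x+Rk}\e,\cdot\,;\cdot)$, $\delta=\e^2$ and $\xi=\nabla v_n(x+Rk)$. This gives
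\[
J_n\ge\int_A\int_Qf_\hm\Big(x,\frac{x+Rk}\e;\nabla v_n(x+Rk)\Big)\,dk\,dx-C\Big(\frac{\e^2}r+\int_Be_n\,dx\Big),
\]
and the last term tends to zero. Apply the same lemma to the $k$-integral, for $v_n$ on the cube $x+RQ$, with $g=f_\hm(x,\cdot\,;\cdot)$, $\delta=\e$ and $\xi=\nabla u(x)$. This gives
\[
J_n\ge\int_A\overline f_\hm(x;\nabla u)\,dx-C\Big(\frac\e R+\int_AE\big(v_n,\nabla u(x);x,R\big)\,dx\Big)-o(1).
\]
Since $|v_n-u|\le R^2$ on $B$,
\[
E\big(v_n,\nabla u(x);x,R\big)^2\le2R+E\big(u,\nabla u(x);x,R\big)^2 .
\]
The right-hand side is uniformly bounded, and it tends to zero for a.e.\ $x$ by Rademacher's theorem. Dominated convergence and Step 1 give \eqref{liplb}.
\end{proof}

\subsection{The general case}\label{s23}

\subsubsection{The lower bound}

We use Lipschitz truncation in the following standard form.

\begin{lemma}\label{trunc}
Let $\{u_n\}$ be bounded in $W^{1,p}(\Omega;\R^d)$, let $A\Subset\Omega$ be open, and let $\eta>0$. There exist $\lambda\ge1$ and, along a subsequence, maps $\tilde u_n\in\Lip_\lambda$ with $|\tilde u_n|\le\lambda$ and
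$\lambda^p\Lb^N(A\cap\{\tilde u_n\ne u_n\})\le\eta$.
\end{lemma}

\begin{proof}
After multiplication by a cut-off function equal to $1$ on $A$, the sequence is bounded in $W^{1,p}(\R^N;\R^d)$. By $(F_1)$, $G_n:=C(|u_n|+M|\nabla u_n|)$ is bounded in $L^p$. If $C$ is large enough, then for every $\lambda$, on $\{G_n\le\lambda\}$ minus a null set, each component of $u_n$ has supremum norm and Lipschitz constant at most $\lambda/\sqrt d$. Let $\tilde u_n$ be obtained by extending each component to $\R^N$ with the same bounds. It remains to choose $\lambda$. By Fatou's lemma,
\[
\int_1^\infty\liminf_{n\to\infty}\lambda^p\Lb^N(\{G_n>\lambda\})\,\frac{d\lambda}\lambda\le\frac1p\sup_n\|G_n\|_{L^p}^p<\infty ,
\]
so the lower limit is smaller than $\eta$ for some $\lambda\ge1$.
\end{proof}

\begin{lemma}\label{lower}
If $\e_n\to0^+$ and $u_n\to u$ in $L^p(\Omega;\R^d)$, then $\liminf_n\F_{\e_n}(u_n)\ge\F_\hm(u)$.
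\end{lemma}

\begin{proof}
We may assume that $\F_{\e_n}(u_n)$ is bounded and converges to some $\ell$, and that $u_n\to u$ a.e. By $(H_4)$, $\{u_n\}$ is bounded in $W^{1,p}(\Omega;\R^d)$, so $u$ belongs to this space. Fix $A\Subset\Omega$ and $\eta>0$, and take $\tilde u_n$ from Lemma \ref{trunc}. By Ascoli's theorem, a subsequence converges locally uniformly to some $\tilde u$.

Put $Z_n:=A\cap\{\tilde u_n\ne u_n\}$ and $Z:=A\cap\{\tilde u\ne u\}$. Almost every point of $Z$ lies in $Z_n$ for all large $n$, so $\Lb^N(Z)\le\eta$. The energy of $\tilde u_n$ on $Z_n$ is at most $\beta(1+\lambda^p)\Lb^N(Z_n)\le2\beta\eta$. Two Sobolev maps have the same gradient a.e.\ on the set where they agree, so Proposition \ref{lip} gives
\[
\ell+2\beta\eta\ge\int_A\overline f_\hm(x;\nabla\tilde u)\,dx\ge\int_{A\setminus Z}\overline f_\hm(x;\nabla u)\,dx .
\]
The last integrand is a fixed function in $L^1(\Omega)$. Let $\eta\to0$ and then $A\uparrow\Omega$.
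\end{proof}

\subsubsection{The upper bound}

We first show that nearly optimal correctors can be chosen to depend smoothly on a parameter.

\begin{lemma}\label{select}
Let $X\subset\R^m$ be bounded and open, let $g(s,z;\xi)$ be Borel and admissible for each $s\in X$, and let $V\in L^p(X;\R^{d\times N})$ and $\eta>0$. There is a finite sum $\Phi(s,z)=\sum_j\chi_j(s)\phi_j(z)$, with $\chi_j\in C_c^\infty(X)$, such that
\[
\int_X\big\langle g\big(s,\cdot\,;V(s)+\nabla_z\Phi(s,\cdot)\big)\big\rangle\,ds<\int_Xg_\hm(s;V(s))\,ds+\eta .
\]
\end{lemma}

\begin{proof}
Note that finitely many $\phi_j$ have a common integer period. Let $\gamma_j(s):=\langle g(s,\cdot\,;V(s)+\nabla\phi_j)\rangle$. By \eqref{count} and dominated convergence, $\int_X\min_{j\le J}\gamma_j\,ds$ is smaller than the right-hand side for some $J$. Split $X$ into measurable sets $X_1,\dots,X_J$ such that this minimum equals $\gamma_j$ on $X_j$. The strict inequality then holds with $\chi_j=1_{X_j}$. Approximate each $1_{X_j}$ a.e.\ by functions in $C_c^\infty(X;[0,1])$. The integrands stay below $C(1+|V|^p)$ and $g$ is upper semicontinuous in $\xi$, so by Fatou's lemma the inequality holds far enough along the approximation.
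\end{proof}

\begin{lemma}\label{upper}
For every $u\in W^{1,p}(\Omega;\R^d)$ and $\eta>0$ there exist $u_\e\to u$ in $L^p(\Omega;\R^d)$ with $\lim_{\e\to0}\F_\e(u_\e)\le\F_\hm(u)+2\eta$.
\end{lemma}

\begin{proof}
Lemma \ref{select} with $X=\Omega$, $g=f_\hm$ and $V=\nabla u$ provides $\Phi(x,y)$, which is $TQ$-periodic in $y$ for some $T\in\N$. A second application, with $X=\Omega\times TQ$, $g=f$ and $V=\nabla u+\nabla_y\Phi$, provides $\Psi(x,y,z)$, which we extend $TQ$-periodically in $y$. Both maps are smooth and bounded together with their derivatives, and
\[
F(x,y,z):=f\big(x,y,z;\nabla u(x)+\nabla_y\Phi(x,y)+\nabla_z\Psi(x,y,z)\big)
\]
satisfies $\int_\Omega\langle F(x,\cdot,\cdot)\rangle\,dx\le\F_\hm(u)+2\eta$. Define
\[
u_\e(x):=u(x)+\e\,\Phi\Big(x,\frac x\e\Big)+\e^2\,\Psi\Big(x,\frac x\e,\frac x{\e^2}\Big).
\]
Then $u_\e-u=O(\e)$ and $\nabla u_\e=\nabla u+\nabla_y\Phi+\nabla_z\Psi+O(\e)$ uniformly. For each $x$, the function $f(x,\cdot,\cdot\,;\cdot)$ is uniformly continuous when $\xi$ stays bounded. Hence, by $(H_4)$ and dominated convergence,
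\[
\F_\e(u_\e)-\int_\Omega F\Big(x,\frac x\e,\frac x{\e^2}\Big)\,dx\to0 .
\]
It remains to see that the last integral tends to $\int_\Omega\langle F(x,\cdot,\cdot)\rangle\,dx$. The function $F$ is continuous in $(y,z)$, has some integer period $S$ in these variables, and is bounded by $C(1+|\nabla u(x)|^p)$. By $(F_2)$ and the density of trigonometric polynomials, it suffices to consider $a(x)e^{2\pi i(l\cdot y+l'\cdot z)/S}$ with $a\in L^1$ and $l,l'\in\Z^N$. For these functions the claim is the Riemann--Lebesgue lemma, because $|l/\e+l'/\e^2|\to\infty$ unless $l=l'=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The limits \eqref{fh} and \eqref{fhh} exist by Subsection \ref{s21}. Along any sequence $\e_n\to0^+$, the lower $\Gamma$-limit is at least $\F_\hm$ by Lemma \ref{lower}. The upper $\Gamma$-limit is at most $\F_\hm$ by Lemma \ref{upper}, since $\eta$ is arbitrary.
\end{proof}

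\section{Application to thin films}\label{s3}

We follow the same three stages, with $W$ normalized as in Remark \ref{norm}. The one additional device, borrowed from Braides and Zeppieri \cite{BZ}, is to stack reflected copies of the film. It lets us use Lemmas \ref{scale} and \ref{trunc} as they stand.

\subsection{Properties of $W_\hm$ and $\overline W_\hm$}\label{s31}

By Subsection \ref{s21}, $W_\hm$ is well defined, Borel, $Q'$-periodic in $y_\alpha$, upper semicontinuous in $\xi$, and $0\le W_\hm\le\beta(1+|\xi|^p)$.

Fix $x_\alpha$, and let $g(y;\xi):=W_\hm(x_\alpha,y_3,y_\alpha;\xi)$ and $\xi=(\overline\xi|0)$. In Lemma \ref{cell}, replace averages over cubes by averages over cylinders $(c+TQ')\times I$, with test functions that vanish on the lateral boundary. Take the $\phi_j$ in the spaces $C_c^\infty(TQ'\times\overline I;\R^3)$, which are dense among such test functions, and extend them periodically in $y_\alpha$. The proof is unchanged, since these test functions can still be extended by zero and placed side by side. So the limit \eqref{Whh} exists, and \eqref{anycube} and \eqref{count} hold on cylinders with $\overline W_\hm(x_\alpha;\overline\xi)$ in place of $g_\hm(\xi)$. In particular, $\overline W_\hm$ is Borel and $0\le\overline W_\hm\le\beta(1+|\overline\xi|^p)$. Lemma \ref{select} also holds on cylinders, because its proof uses only \eqref{count}, upper semicontinuity and the growth bound. Lemma \ref{flat} takes the following form.

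\begin{lemma}\label{flat2}
Let $v\in\Lip_\lambda$, $|\overline\xi|\le\lambda$, $x_\alpha\in\omega$ and $\e,R>0$. For $(k,x_3)\in Q'\times I$ set
$w(k,x_3):=\big(v(x_\alpha+Rk,\e x_3)-v(x_\alpha,0)\big)/R-\overline\xi k$. Then
\begin{multline*}
\int_{Q'\times I}W_\hm\Big(x,\frac{x_\alpha+Rk}\e;\nabla v(x_\alpha+Rk,\e x_3)\Big)\,dk\,dx_3\\
\ge2\overline W_\hm(x_\alpha;\overline\xi)-C_\lambda\Big(\frac\e R+\|w\|_{L^1(Q'\times I)}^{1/2}\Big).
\end{multline*}
\end{lemma}

\begin{proof}
Define $\psi$ and $Z$ as in Lemma \ref{flat}, with $\rho:={\rm dist}(k,\partial Q')$. As there, $\Lb^3(Z)\le9\|w\|_{L^1}^{1/2}$. Let $c=x_\alpha/\e$, $T=R/\e$ and $\phi(c+Tk,x_3):=T\psi(k,x_3)$. Then $\phi$ vanishes on the lateral boundary of $(c+TQ')\times I$, and $\nabla\phi=(\nabla_k\psi|T\nabla_3\psi)$. Now $(\nabla_kw|T\nabla_3w)=\nabla v-(\overline\xi|0)$, and $\rho$ does not depend on $x_3$. Hence $|\nabla\phi|\le2\lambda+\sqrt3$, and $(\overline\xi|0)+\nabla\phi=\nabla v$ for a.e.\ $(k,x_3)\notin Z$. Inserting $\phi$ in the cylinder version of \eqref{anycube} gives the claim.
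\end{proof}

\subsection{The case of Lipschitz sequences}

Let $\tau$ be the $4$-periodic function with $\tau(t)=t$ on $[-1,1]$ and $\tau(t)=2-t$ on $[1,3]$. For $\e\le1$, at least $1/(5\e)$ of the disjoint intervals $\e(4j+I)$, $j\in\Z$, lie in $I$. So for every Borel set $A\subset\R^2$ and every measurable $b\ge0$ on $A\times I$, one of these $j$ satisfies
\begin{equation}\label{layer}
\int_{A\times I}b\big(x_\alpha,\e(4j+x_3)\big)\,dx\le5\int_{A\times I}b\,dx .
\end{equation}

\begin{proposition}\label{lip2}
Let $A\subset\omega$ be open, let $\e_n\to0^+$, and let $U_n\in\Lip_\lambda$ converge locally uniformly in $\R^3$ to $U$. Then, with $u(x_\alpha):=U(x_\alpha,0)$,
\begin{equation}\label{liplb2}
\liminf_{n\to\infty}\int_{A\times I}W\Big(x,\frac{x_\alpha}{\e_n},\frac{x^{\e_n}}{\e_n^2};\nabla U_n(x^{\e_n})\Big)\,dx\ge2\int_A\overline W_\hm(x_\alpha;\nabla_\alpha u)\,dx_\alpha .
\end{equation}
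\end{proposition}

\begin{proof}
Replacing $U_n(x)$ by $U_n(x_\alpha,\e_n\tau(x_3/\e_n))$ does not change the integrals. So we may assume that $U_n\in\Lip_\lambda$ is $4\e_n$-periodic in $x_3$ and converges locally uniformly to $u(x_\alpha)$. Apply Lemma \ref{scale} to $U_n$, with $B:=(\overline A+\overline{Q'})\times I$. The functions $e_n$ have the same periodicity, so \eqref{layer} gives $\int_Be_n(x^{\e_n})\,dx\to0$. Set $R_n:=(\e_n+\sup_B|v_n-u|)^{1/2}$, drop the index from $\e,r,R$, write $P:=(x_\alpha+Rk,\e x_3)$, and consider
\[
J_n:=\int_{A\times I}\int_{Q'}\int_QW\Big(x,\frac{x_\alpha+Rk}\e,\frac{P+rh}{\e^2};\nabla U_n(P+rh)\Big)\,dh\,dk\,dx .
\]
With $s=(Rk+rh_\alpha,rh_3/\e)$ and $t=rh_\alpha/\e$ we have
\[
P+rh=(x+s)^\e,\qquad\frac{x_\alpha+Rk}\e=\frac{(x+s)_\alpha}\e-t ,
\]
and $s,t\to0$ uniformly. Property \eqref{transl} holds, by the same proof, for $W$ set to zero for $x\notin A\times I$. So $J_n$ differs from the integral on the left of \eqref{liplb2} by $o(1)$.

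Lemma \ref{flat}, applied to the $h$-integral with $\delta=\e^2$ and $\xi=\nabla v_n(P)$, gives
\[
J_n\ge\int_{A\times I}\int_{Q'}W_\hm\Big(x,\frac{x_\alpha+Rk}\e;\nabla v_n(P)\Big)\,dk\,dx-C\Big(\frac{\e^2}r+\int_Be_n(x^\e)\,dx\Big).
\]
Now apply Lemma \ref{flat2} to the integral in $(k,x_3)$, with $v=v_n$ and $\overline\xi=\nabla_\alpha u(x_\alpha)$. Since $|v_n-u|\le R^2$ on $B$, the corresponding $w$ satisfies
\[
\|w\|_{L^1(Q'\times I)}\le4R+2E\big(u,\nabla_\alpha u(x_\alpha);x_\alpha,R\big)^2,
\]
where $E$ is computed in $\R^2$. This is uniformly bounded and tends to zero for a.e.\ $x_\alpha$, and $\e/R\to0$. Dominated convergence yields \eqref{liplb2}.
\end{proof}

\subsection{The general case}

\begin{lemma}\label{lower2}
If $\e_n\to0^+$ and $u_n\to u$ in $L^p(\Omega;\R^3)$, then $\liminf_n\W_{\e_n}(u_n)\ge\W_\hm(u)$.
\end{lemma}

\begin{proof}
We may assume that $\W_{\e_n}(u_n)$ is bounded and converges to some $\ell$, and that $u_n\to u$ a.e. Then $\nabla_{\e_n}u_n$ is bounded in $L^p$, so $u=u(x_\alpha)\in W^{1,p}(\omega;\R^3)$. The maps $U_n(x):=u_n(x_\alpha,\tau(x_3/\e_n))$ are bounded in $W^{1,p}(\omega\times(-2,2);\R^3)$. Indeed, this set meets $O(1/\e_n)$ copies of the film, and each contributes at most $\e_n\int_\Omega(|u_n|^p+|\nabla_{\e_n}u_n|^p)\,dx$ to the $p$-th power of the norm.

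Fix $A\Subset\omega$ and $\eta>0$. Lemma \ref{trunc}, applied to $U_n$ and the set $A\times I$, provides $\lambda$ and $\tilde U_n$. Use \eqref{layer} with $b$ the characteristic function of $\{\tilde U_n\ne U_n\}$, and note that $U_n(x_\alpha,\e_n(4j+x_3))=u_n(x)$ for every $j$. After a vertical translation of $\tilde U_n$ we obtain
\[
\lambda^p\Lb^3\big(\{x\in A\times I:\ \tilde U_n(x^{\e_n})\ne u_n(x)\}\big)\le5\eta .
\]
At almost every other point of $A\times I$ we have $\nabla\tilde U_n(x^{\e_n})=\nabla_{\e_n}u_n(x)$. Along a subsequence $\tilde U_n\to\tilde U$ locally uniformly, so $\tilde U_n(x^{\e_n})\to\tilde U(x_\alpha,0)$. As in Lemma \ref{lower}, the set $Z:=A\cap\{\tilde U(\cdot,0)\ne u\}$ satisfies $2\Lb^2(Z)\le5\eta$, and Proposition \ref{lip2} gives
\[
\ell+10\beta\eta\ge2\int_{A\setminus Z}\overline W_\hm(x_\alpha;\nabla_\alpha u)\,dx_\alpha .
\]
Let $\eta\to0$ and then $A\uparrow\omega$.
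\end{proof}

\begin{lemma}\label{upper2}
For every $u\in W^{1,p}(\omega;\R^3)$ and $\eta>0$ there exist $u_\e\to u$ in $L^p(\Omega;\R^3)$ with $\lim_{\e\to0}\W_\e(u_\e)\le\W_\hm(u)+2\eta$.
\end{lemma}

\begin{proof}
The cylinder version of Lemma \ref{select}, with $X=\omega$, provides $\Phi(x,y_\alpha)=\sum_j\chi_j(x_\alpha)\phi_j(y_\alpha,x_3)$, $TQ'$-periodic in $y_\alpha$ for some $T\in\N$, such that $V:=(\nabla_\alpha u+\nabla_{y_\alpha}\Phi|\nabla_{x_3}\Phi)$ satisfies
\[
\int_\Omega\big\langle W_\hm(x,\cdot\,;V(x,\cdot))\big\rangle\,dx\le\W_\hm(u)+\eta .
\]
Lemma \ref{select} itself, with $X=\Omega\times TQ'$, $g=W$ and this $V$, provides $\Psi(x,y_\alpha,z)$, which we extend periodically in $y_\alpha$. Then $F(x,y_\alpha,z):=W(x,y_\alpha,z;V+\nabla_z\Psi)$ satisfies $\int_\Omega\langle F(x,\cdot,\cdot)\rangle\,dx\le\W_\hm(u)+2\eta$. For
\[
u_\e(x):=u(x_\alpha)+\e\,\Phi\Big(x,\frac{x_\alpha}\e\Big)+\e^2\,\Psi\Big(x,\frac{x_\alpha}\e,\frac{x^\e}{\e^2}\Big)
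\]
we have $u_\e-u=O(\e)$ and $\nabla_\e u_\e=V+\nabla_z\Psi+O(\e)$ uniformly. The argument of Lemma \ref{upper} shows that $\W_\e(u_\e)\to\int_\Omega\langle F(x,\cdot,\cdot)\rangle\,dx$. The frequencies are now $(l/\e+l'_\alpha/\e^2,\ l'_3/\e)$, with $l\in\Z^2$ and $l'\in\Z^3$, and again they diverge unless $l$ and $l'$ both vanish.
\end{proof}

\begin{proof}[Proof of Theorem \ref{film}]
The densities are well defined by Subsection \ref{s31}. Lemmas \ref{lower2} and \ref{upper2} show that, along any sequence $\e_n\to0^+$, the lower and upper $\Gamma$-limits both equal $\W_\hm$.
\end{proof}

\end{document}
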